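# A short proof, and a correction, of the minimality theorem for 𝔅-free systems in number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a union of nonzero ideals in the ring of integers of a number field. The profinite closure of $M$ is again a union of nonzero ideals, so it is open. From this observation and one lemma on cosets we deduce the theorems of Dymek, Kasjan and Kułaga-Przymus on minimality of $\mathfrak B$-free systems. We also show that their four-way characterization of minimality is valid as stated exactly for the fields of class number one, and we prove its sharp form for every number field.

## 1. Introduction

### Notation

Let $R=\mathcal O_K$ for a number field $K$. *Ideal* means nonzero ideal, with $R$ itself allowed, and *coset* means a set $r+\mathfrak a$ with $\mathfrak a$ an ideal. For a set $\mathfrak B$ of ideals, put

$$M=\bigcup_{\mathfrak b\in\mathfrak B}\mathfrak b,\qquad \eta=\mathbf 1_{R\setminus M},$$

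$$\mathfrak D=\{\mathfrak d:\ \mathfrak d\,\mathcal C\subseteq\mathfrak B\text{ for some infinite set }\mathcal C\text{ of pairwise coprime ideals}\}.$$

Every ideal in $\mathfrak D$ properly contains a member of $\mathfrak B$. Let $\mathfrak B^*$ consist of the inclusion-maximal members of $\mathfrak B\cup\mathfrak D$. These two families have the same union, and $\eta^*$ denotes the indicator of its complement. The family $\mathfrak B$ is *primitive* if no member contains another.

The additive group $R$ acts on $\{0,1\}^R$ by $(S_tx)(g)=x(g+t)$, and $X_x$ is the orbit closure of $x$. An array $x$ is *Toeplitz* if for each $g$ there is a finite-index subgroup $\Gamma$ such that $x$ is constant on $g+\Gamma$. Write $n_{\mathfrak a}(x)$ for the number of cosets of $\mathfrak a$ that meet $\operatorname{supp}x$, and put

$$Y=\{x:\ n_{\mathfrak b}(x)=|R/\mathfrak b|-1\text{ for all }\mathfrak b\in\mathfrak B\}.$$

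### Results

**Theorem 1.** *For every $\mathfrak B$, the array $\eta^*$ is Toeplitz, $\eta^*\le\eta$, and $X_{\eta^*}$ is the unique minimal subset of $X_\eta$.*

Call $\mathfrak B$ *strongly primitive* if each member is maximal among all ideals contained in $M$. Replacing $\mathfrak B$ by the set of all ideals that are maximal in this sense does not change $M$. So every system $X_\eta$ comes from a strongly primitive family.

**Theorem 2.** *Let $\mathfrak B\ne\{R\}$ be primitive, and consider the conditions*

- (i) *$X_\eta$ is minimal;*
- (ii) *$\eta$ is a Toeplitz array different from $\mathbf 0$;*
- (iii) *$\mathfrak D=\emptyset$;*
- (iv) *$X_\eta\subseteq Y$.*

*Then*

$$\text{(i)}\iff\text{(ii)},\qquad\quad \text{(iii)}\iff\text{(iv)}\iff\big[\text{(ii) holds and }\mathfrak B\text{ is strongly primitive}\big].$$

**Theorem 3.** *Conditions* (i)–(iv) *are equivalent for all primitive $\mathfrak B\neq\{R\}$ if and only if $K$ has class number one.*

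The family $\{R\}$ must be excluded only because of the words "different from $\mathbf 0$": it gives $\eta=\mathbf 0$ and satisfies (i), (iii) and (iv). Every other primitive family has $\eta(1)=1$.

### Previous work

For $R=\mathbb Z$, uniqueness of the minimal subset is due to Dymek, Kasjan, Kułaga-Przymus and Lemańczyk [2]. Kasjan, Keller and Lemańczyk [3] proved (ii)⇔(iii)⇒(iv), and the equivalence with (i) for taut $\mathfrak B$. Keller [4] proved Theorem 1 over $\mathbb Z$, building on [3].

For number fields, the only proof I know is that of Dymek, Kasjan and Kułaga-Przymus [1], who also removed the tautness assumption over $\mathbb Z$. Their Theorem A is Theorem 1 for primitive $\mathfrak B$. Their Theorem B asserts that (i)–(iv) are equivalent for every primitive $\mathfrak B$ in every number field. All references to [1] are to the arXiv text of July 2022; I have not compared it with the journal version.

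### What is new

**A shorter proof.** Sections 2 and 3 use only unique factorization of ideals, the Chinese remainder theorem and elementary topology. They replace the main steps of [1, §4] as follows.

| Step | In [1] | Here |
|---|---|---|
| $\eta^*$ is Toeplitz | saturated filtrations, classification of non-periodic positions, and a diagonal argument | $\overline M$ is open |
| Unique minimal set | iterated congruences and a five-part dynamical criterion | a finite intersection of dense open sets is dense |
| Cosets contained in $M$ | four lemmas constructing sequences with controlled factorizations | Lemma 5, which also identifies $\eta^*$ |
| Minimal implies Toeplitz | skeletons of Toeplitz arrays | the count $n_{\mathfrak a}$, which also gives (iv) |

**A correction.** By Theorem 3, Theorem B of [1] is false in every field of class number greater than one. Theorem 2 proves all of its implications that are true in general. It also gives the exact extra condition needed to pass from (i) or (ii) to (iii) or (iv).

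**Borrowed ideas.** The topology below is Furstenberg's [9], and viewing Toeplitz arrays as continuous functions is standard (see [8]). Locating the minimal set through continuity points is familiar from weak model sets [7, 3]. Over $\mathbb Z$, Lemma 4 and formula (1) have counterparts for the "window" in [3, §3] and [4, Lemma 3]. The alternative between an infinite coprime family and a finite set of primes, used in Lemma 5, appears in [2, Theorem 3.7], [5] and [6, §3]. The counting in Section 3 adapts that of [1]. No result of these papers is assumed.

## 2. The closure of $M$

Give $R$ the topology with the cosets as a basis. Cosets are open and closed, translations are homeomorphisms, and each map $g\mapsto ag$ is continuous. Also

$$\overline M=\bigcap_{\mathfrak m}(M+\mathfrak m),$$

where $\mathfrak m$ runs over all ideals. Every ideal has finite index, and every subgroup of index $n$ contains $nR$. Hence an array is Toeplitz if and only if it is a continuous function $R\to\{0,1\}$.

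**Lemma 4.** *The set $\overline M$ is a union of ideals. In particular, it is open.*

*Proof.* For $a\in R$ we have $aM\subseteq M$, so $a\overline M\subseteq\overline M$ by continuity. Thus each nonzero $g\in\overline M$ lies in the ideal $gR\subseteq\overline M$. If $0\in\overline M$, then $\mathfrak B$ is nonempty and $0$ lies in any of its members. ∎

**Lemma 5.** *A coset is contained in $\overline M$ if and only if it is contained in a single member of $\mathfrak B\cup\mathfrak D$.*

*Proof.* For "if", it suffices to show that $\mathfrak d\subseteq\overline M$ for $\mathfrak d\in\mathfrak D$. Let $\mathfrak d\,\mathcal C\subseteq\mathfrak B$ as in the definition. Any ideal $\mathfrak m$ has finitely many prime factors, so it is coprime to some $\mathfrak c\in\mathcal C$. Then $\mathfrak d=\mathfrak d\mathfrak c+\mathfrak d\mathfrak m\subseteq M+\mathfrak m$, as required.

For "only if", suppose that $r+\mathfrak a$ lies in no member of $\mathfrak B\cup\mathfrak D$. Then neither does the ideal $\mathfrak e=rR+\mathfrak a$ that it generates. Write each $\mathfrak b\in\mathfrak B$ as

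$$\mathfrak b=(\mathfrak b+\mathfrak e)\,\mathfrak c_{\mathfrak b}.$$

Then $\mathfrak c_{\mathfrak b}\ne R$, and the identity $(\mathfrak b+\mathfrak e)(\mathfrak b\cap\mathfrak e)=\mathfrak b\mathfrak e$ gives $\mathfrak b\cap\mathfrak e=\mathfrak e\,\mathfrak c_{\mathfrak b}$.

No infinite set of the ideals $\mathfrak c_{\mathfrak b}$ is pairwise coprime. Otherwise, since $\mathfrak e$ has finitely many divisors, infinitely many of them would have the same cofactor $\mathfrak d=\mathfrak b+\mathfrak e$, giving $\mathfrak e\subseteq\mathfrak d\in\mathfrak D$.

So a maximal pairwise coprime set of the $\mathfrak c_{\mathfrak b}$ is finite. Let $P$ be the finite set of primes dividing its members. Every $\mathfrak c_{\mathfrak b}$ has a prime factor in $P$: the chosen ones because they are proper, and the others by maximality. Hence the open set

$$V=\mathfrak e\setminus\bigcup_{\mathfrak p\in P}\mathfrak e\mathfrak p$$

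is disjoint from $M$, and therefore from $\overline M$.

It remains to find a point of $r+\mathfrak a$ in $V$. This coset generates $\mathfrak e$, so for each $\mathfrak p\in P$ there is $a_{\mathfrak p}\in\mathfrak a$ with $r+a_{\mathfrak p}\notin\mathfrak e\mathfrak p$. Choose $u_{\mathfrak p}\in R$ congruent to $1$ modulo $\mathfrak p$ and to $0$ modulo the other primes of $P$. The element

$$r+\sum_{\mathfrak q\in P}u_{\mathfrak q}a_{\mathfrak q}\in r+\mathfrak a$$

is congruent to $r+a_{\mathfrak p}$ modulo $\mathfrak a\mathfrak p\subseteq\mathfrak e\mathfrak p$ for each $\mathfrak p\in P$. So it lies in $V$. ∎

The two lemmas show that $\overline M$ is the union of $\mathfrak B\cup\mathfrak D$. In other words,

$$\eta^*=\mathbf 1_{R\setminus\overline M}.\tag{1}$$

## 3. Proofs of Theorems 1 and 2

### Proof of Theorem 1

By (1), $\eta^*\le\eta$. Since $\overline M$ is open and closed, $\eta^*$ is continuous, that is, Toeplitz.

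The arrays $\eta$ and $\eta^*$ agree on the dense open set $U=M\cup(R\setminus\overline M)$. Fix a finite set $F\subseteq R$. The set

$$\{t:\ \eta^*(g+t)=\eta^*(g)\text{ for all }g\in F\}$$

is open and contains $0$. It therefore meets the dense open set $\bigcap_{g\in F}(U-g)$, and the intersection contains a coset $t_0+\mathfrak n$. Thus

$$\eta(g+t)=\eta^*(g+t)=\eta^*(g)\qquad(g\in F,\ t\in t_0+\mathfrak n).\tag{2}$$

Let $x\in X_\eta$, and let $T$ be a set of representatives modulo $\mathfrak n$. On the finite set $F+T$, the array $x$ agrees with some $S_s\eta$. Choose $t\in T$ with $s+t\in t_0+\mathfrak n$. By (2),

$$x(g+t)=\eta(g+s+t)=\eta^*(g)\qquad(g\in F).$$

As $F$ was arbitrary, $\eta^*\in X_x$. So every nonempty closed invariant subset of $X_\eta$ contains $X_{\eta^*}$, which is therefore the unique minimal subset. ∎

### Proof of Theorem 2

If $y\in X_x$, every finite subset of $\operatorname{supp}y$ has a translate inside $\operatorname{supp}x$, so $n_{\mathfrak a}(y)\le n_{\mathfrak a}(x)$. Hence

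$$n_{\mathfrak a}\text{ is constant on every minimal subshift.}\tag{3}$$

**(i)⇒(ii).** Let $\mathfrak a\subseteq\overline M$ be an ideal. By Theorem 1 and (3), the supports of $\eta^*$ and $\eta$ meet equally many cosets of $\mathfrak a$. Since $\eta^*\le\eta$, they meet the same cosets. But $\eta^*$ vanishes on $\mathfrak a$, so $\mathfrak a\subseteq M$. By Lemma 4, $\overline M=M$, so $\eta=\eta^*$ is Toeplitz. It is nonzero because $\eta(1)=1$.

**(ii)⇒(i).** If $\eta$ is continuous, then $M$ is closed. So $\eta=\eta^*$, and Theorem 1 applies.

**(iii)⇒(i) and (iv).** If $\mathfrak D=\emptyset$, then $\eta=\eta^*$, so $X_\eta$ is minimal. By (3), it remains to show $\eta\in Y$, which says that

$$\mathfrak b\in\mathfrak B,\quad r+\mathfrak b\subseteq M\quad\Longrightarrow\quad r\in\mathfrak b.\tag{4}$$

By Lemma 5, such a coset lies in some $\mathfrak b'\in\mathfrak B$. Then $r\in\mathfrak b'$ and $\mathfrak b\subseteq\mathfrak b'$, and primitivity gives $\mathfrak b'=\mathfrak b$.

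**(iv)⇒(iii) and strong primitivity.** We have $\eta^*\in X_\eta\subseteq Y$, so $\overline M$ contains only one coset of each $\mathfrak b\in\mathfrak B$. Hence no ideal contained in $\overline M$ properly contains a member of $\mathfrak B$. This gives strong primitivity. It also gives $\mathfrak D=\emptyset$, because a member of $\mathfrak D$ would be such an ideal.

**(ii) and strong primitivity ⇒ (iii).** A member of $\mathfrak D$ would lie in $\overline M=M$ and properly contain a member of $\mathfrak B$, contrary to strong primitivity. ∎

## 4. The role of the class number

### Proof of Theorem 3

Suppose that every ideal is principal and that $\mathfrak B$ is primitive. If $\mathfrak b\in\mathfrak B$ and $\mathfrak b\subseteq aR\subseteq M$, then $a$ lies in some $\mathfrak b'\in\mathfrak B$. So $\mathfrak b\subseteq aR\subseteq\mathfrak b'$, and all three are equal. Thus $\mathfrak B$ is strongly primitive, and (i)–(iv) are equivalent by Theorem 2.

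Suppose instead that $\mathfrak d$ is a non-principal ideal, and take

$$\mathfrak B=\{\mathfrak d\mathfrak p:\ \mathfrak p\text{ prime}\}.$$

This family is primitive. Since there are infinitely many primes, $\mathfrak d\in\mathfrak D$, so (iii) and (iv) fail.

If $0\ne g\in\mathfrak d$, then $gR=\mathfrak d\mathfrak c$ with $\mathfrak c\ne R$, because $\mathfrak d$ is not principal. So $g\in\mathfrak d\mathfrak p$ for any prime $\mathfrak p$ dividing $\mathfrak c$. Hence $M=\mathfrak d$, and $\eta=\mathbf 1_{R\setminus\mathfrak d}$ is periodic and nonzero. Thus (i) and (ii) hold. ∎

For example, take $R=\mathbb Z[\sqrt{-5}]$ and $\mathfrak d=(2,1+\sqrt{-5})$. Then $\eta(a+b\sqrt{-5})=(a+b)\bmod 2$ is a checkerboard, and $X_\eta$ is a single orbit of two points, although $\mathfrak D\neq\emptyset$.

The step of [1] that fails is the last sentence of the proof of its Theorem C. It assumes that primitive families with the same union are equal. The families $\{\mathfrak d\}$ and $\{\mathfrak d\mathfrak p:\mathfrak p\text{ prime}\}$ show that they need not be.

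## 5. The companion results

The other statements in the introduction of [1] follow quickly, with the same correction. They were not used above.

**Cosets in $M$** ([1, Theorem F]). If $\mathfrak D=\emptyset$ and $r+\mathfrak a\subseteq M$, then $rR+\mathfrak a\subseteq\mathfrak b$ for some $\mathfrak b\in\mathfrak B$. This is a special case of Lemma 5.

**The family $\mathfrak B^*$** ([1, Theorem C]). By Lemma 5, $\mathfrak B^*$ consists of the ideals maximal among those contained in $\overline M$. Let $\mathfrak D^*$ be defined from $\mathfrak B^*$ as $\mathfrak D$ is from $\mathfrak B$. By Lemma 5 applied to $\mathfrak B^*$, a member of $\mathfrak D^*$ would lie in $\overline M$ and properly contain a member of $\mathfrak B^*$. So $\mathfrak D^*=\emptyset$ and $(\mathfrak B^*)^*=\mathfrak B^*$.

It follows that a primitive $\mathfrak B$ equals $\mathfrak B^*$ if and only if $\mathfrak D=\emptyset$. Theorem 2 gives the exact relation to the Toeplitz property.

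**Periodic positions** ([1, Proposition D]). Let $\operatorname{Per}(\Gamma)$ be the set of $g$ such that $\eta$ is constant on $g+\Gamma$. Let $\mathfrak S_1\subseteq\mathfrak S_2\subseteq\cdots$ be nonempty finite sets with union $\mathfrak B$, and put $\mathfrak s_i=\bigcap_{\mathfrak b\in\mathfrak S_i}\mathfrak b$. Then

$$\bigcup_i\operatorname{Per}(\mathfrak s_i)=\bigcup_{\mathfrak a}\operatorname{Per}(\mathfrak a)=R\setminus(\overline M\setminus M).\tag{5}$$

Indeed, $\eta$ is discontinuous at each point of $\overline M\setminus M$, and each $\mathfrak b\in\mathfrak S_i$ is contained in $\operatorname{Per}(\mathfrak s_i)$. If $g\notin\overline M$, choose $\mathfrak m$ with $g\notin M+\mathfrak m$. There are only finitely many ideals $\mathfrak b+\mathfrak m$ with $\mathfrak b\in\mathfrak B$, so for large $i$ they all contain $\mathfrak s_i$. Then $M+\mathfrak s_i\subseteq M+\mathfrak m$, so $\eta=1$ on $g+\mathfrak s_i$. This proves (5).

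**Periodic structure** ([1, Theorem E]). If $\mathfrak B$ is primitive and $\mathfrak D=\emptyset$, then $(\mathfrak s_i)$ is a periodic structure of $\eta$. This means that the nonempty sets $\operatorname{Per}(\mathfrak s_i)$ cover $R$, and that $\operatorname{Per}(\mathfrak s_i)\subseteq\operatorname{Per}(\Gamma)$ implies $\Gamma\subseteq\mathfrak s_i$ for every subgroup $\Gamma$.

The first claim follows from (5). For the second, the inclusion gives $\gamma+\mathfrak b\subseteq M$ for all $\gamma\in\Gamma$ and $\mathfrak b\in\mathfrak S_i$, so $\gamma\in\mathfrak b$ by (4).

The saturation hypothesis of [1] is thus unnecessary. However, assuming only that $\eta$ is Toeplitz, as in [1], does not suffice: in the example of Section 4, $\operatorname{Per}(\mathfrak d)=R$ but $\mathfrak d\not\subseteq\mathfrak s_i$.

## References

1. A. Dymek, S. Kasjan, J. Kułaga-Przymus, *Minimality of 𝔅-free systems in number fields*, arXiv:2207.05396 (2022).
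2. A. Dymek, S. Kasjan, J. Kułaga-Przymus, M. Lemańczyk, *ℬ-free sets and dynamics*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1509.08010.
3. S. Kasjan, G. Keller, M. Lemańczyk, *Dynamics of ℬ-free sets: a view through the window*, Int. Math. Res. Not. (2019); arXiv:1702.02375.
4. G. Keller, *Generalized heredity in ℬ-free systems*, Stoch. Dyn. 21 (2021), 2140008; arXiv:1704.04079.
5. A. Dymek, *Proximality of multidimensional ℬ-free systems*, Discrete Contin. Dyn. Syst. 41 (2021), 3709–3724; arXiv:1911.10324.
6. G. Keller, *Irregular ℬ-free Toeplitz sequences via Besicovitch's construction of sets of multiples without density*, arXiv:2101.00655.
7. G. Keller, C. Richard, *Dynamics on the graph of the torus parametrization*, Ergodic Theory Dynam. Systems 38 (2018).
8. M. Sabok, T. Tsankov, *On the complexity of topological conjugacy of Toeplitz subshifts*, arXiv:1506.07671.
9. H. Furstenberg, *On the infinitude of primes*, Amer. Math. Monthly 62 (1955), 353.
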